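\documentclass{amsart}

\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Gt}{\widetilde{G}}

\begin{document}
\title{Automorphic Symbols for Toeplitz-Composition $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be any set of linear-fractional self-maps of the unit disk. We show that the $C^*$-algebra generated on the Hardy space by the shift and the associated composition operators is nuclear when the automorphisms in $\Sigma$ generate a discrete or solvable group, and is not exact otherwise. For the M\"obius maps with rational coefficients we use automorphic forms to represent this algebra modulo the compact operators and to compute essential norms. In particular, the Ramanujan--Petersson conjecture for Maass forms on the modular group holds at a prime $p$ if and only if an explicit finite sum $\sum T_{w_\gamma}C_\gamma$ has essential norm $2\sqrt p$.
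\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $H^2$ be the Hardy space of the unit disk $\D$, viewed as a subspace of $L^2=L^2(\partial\D,m)$, where $m$ is normalized arc length, and let $P$ be the projection onto $H^2$. We are concerned with the composition operators $C_\varphi f=f\circ\varphi$ and with the Toeplitz operators $T_wf=P(wf)$, $w\in C(\partial\D)$. The latter generate the algebra $C^*(T_z)$, whose quotient by the ideal $\K$ of compact operators is $C(\partial\D)$ \cite{Cob}. Given a set $\Sigma$ of linear-fractional self-maps of $\D$, let $C^*(T_z,\Sigma)$ be the $C^*$-algebra generated by $T_z$ and all $C_\varphi$ with $\varphi\in\Sigma$, and put
$$\A_\Sigma=C^*(T_z,\Sigma)/\K .$$
T. Kriete, B. MacCluer and J. Moorhouse \cite{KMM} and M. Jury \cite{J} began the project of describing these quotients, and with them the essential norms $\|\cdot\|_e$ and essential spectra $\sigma_e(\cdot)$ of combinations of Toeplitz and composition operators. Descriptions are known for a single map (\cite{KMM}, \cite{J2}, \cite{Q}), for certain finite sets of non-automorphisms (\cite{KMM2}, \cite{SA}), and for Fuchsian groups \cite{J}. They are built from matrix algebras and amenable crossed products. None of this work applies when the automorphisms in $\Sigma$ generate a dense subgroup of $G=\mathrm{Aut}(\D)$, as they do when $\Sigma$ consists of all linear-fractional self-maps. Our goal is to show what happens in that case: the algebra ceases to be exact, and its essential norms involve the spectral theory of automorphic forms.

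Section 2 locates the dividing line for arbitrary $\Sigma$. If the automorphisms in $\Sigma$ generate a discrete or solvable group, then $C^*(T_z,\Sigma)$ is nuclear. In every other case it is not exact, and so embeds in no nuclear $C^*$-algebra. If in addition the automorphisms have algebraic coefficients, the quotient map has no unital completely positive lifting. The same line separates amenable from non-amenable actions on the circle, by theorems of Y. Carri\`ere and \'E. Ghys \cite{CG} and R. Zimmer \cite{Z}. Our arguments here descend from those of S. Wassermann (\cite{W1}, \cite{W2}); the closest result on exactness is that of Z.-J. Ruan and M. Wiersma \cite{RW} for exotic group $C^*$-algebras.

In Section 3 we construct our main tool. If $\Gamma$ is the commensurator of a lattice in $G$, then the action of $\Gamma$ on automorphic forms, of even or half-integral weight, gives representations of $\A_\Gamma$. We call them automorphic symbols.

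Section 4 contains the main results. There $\Gamma$ consists of the automorphisms which have rational coefficients as maps of the upper half-plane. Let $\M_n$ be the set of those given by primitive integer matrices of determinant $n$, and let $h_n$ be the norm of the corresponding Hecke operator on the functions of mean zero on $PSL_2(\mathbb Z)\backslash G$. We exhibit a finite sum $D_n=\sum_{\gamma\in\M_n}T_{w_\gamma}C_\gamma$ with
$$\|D_n\|_e=h_n .$$
It follows that the Ramanujan--Petersson conjecture for Maass forms on the modular group holds at $p$ exactly when $\|D_p\|_e=2\sqrt p$. The same phenomenon occurs without Toeplitz coefficients: for every non-zero $\psi\geq0$ in $C_c^\infty(G)$,
$$\Big\|\sum_{\gamma\in\M_n}\psi(\gamma)C_\gamma\Big\|_e\asymp h_n\qquad(n\to\infty).$$
The conjecture is therefore equivalent to the assertion that the lower bound
\begin{equation}\label{SS}
\Big\|\sum c_\gamma C_\gamma\Big\|_e\geq\Big(\sum|c_\gamma|^2\Big)^{1/2}
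\end{equation}
of J. Shapiro and C. Sundberg \cite{SS} is sharp for these sums up to a factor $n^\epsilon$. For arbitrary coefficients, supported on the part of $\M_n$ in a fixed compact set, we reverse (\ref{SS}) with a loss of $O(h_n^{1/2})$. Under the conjecture this is $O(n^{1/4+\epsilon})$, and the Dedekind eta function shows unconditionally that the exponent $1/4$ cannot be lowered.

Hecke operators have long been used to obtain upper bounds for averaging operators (\cite{LPS}, \cite{COU}), and F. R\u adulescu \cite{R} has studied them by means of von Neumann algebras attached to the discrete series. The point here is the opposite inequality: each individual automorphic form is visible in the Calkin algebra of $H^2$.

\section{NUCLEARITY, EXACTNESS AND LIFTING}

We write composition in $G$ as a product, so that $C_{\gamma\delta}=C_\delta C_\gamma$, and we write $[T]$ for the coset of $T$ modulo $\K$. Tensor products of $C^*$-algebras are minimal; our reference for them is \cite{BO}. The Cayley map $\iota(z)=i(1+z)/(1-z)$ identifies $G$ with $PSL_2(\R)$.

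For $\gamma\in G$ define $W_\gamma$ on $L^2$ by $W_\gamma f=f\circ\gamma$. This operator preserves both $H^2$ and its complex conjugate, so it commutes with $P$ modulo finite rank. The multiplication operator $M_w$ commutes with $P$ modulo compact operators when $w$ is continuous. Thus for finite sums
\begin{equation}\label{sums}
D=\sum_\gamma T_{w_\gamma}C_\gamma,\qquad \widetilde D=\sum_\gamma M_{w_\gamma}W_\gamma\qquad (w_\gamma\in C(\partial\D)),
\end{equation}
the operator $D$ is the compression of $\widetilde D$ to $H^2$, and $[\widetilde D,P]$ is compact. If $\Gamma$ is a subgroup of $G$, the cosets of the sums $D$ with $\gamma\in\Gamma$ consequently form a dense $*$-subalgebra of $\A_\Gamma$. The unitaries $M_{|\gamma'|^{1/2}}W_\gamma$ implement the action of $\Gamma$ on $C(\partial\D)$, so, as in \cite{J}, $\A_\Gamma$ is a quotient of the full crossed product $C(\partial\D)\rtimes\Gamma$.

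In the rest of this section $\Sigma$ is any set of linear-fractional self-maps of $\D$, and $\Gamma$ is the group generated by $\Sigma\cap G$.

\begin{prop}\label{tame}
If $\Gamma$ is discrete or solvable, then $\A_\Sigma$ is nuclear.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the set of linear-fractional non-automorphisms $\varphi$ with $\|\varphi\|_\infty=1$. Each has a unique point $\zeta_\varphi\in\partial\D$ with $|\varphi(\zeta_\varphi)|=1$. All other linear-fractional non-automorphisms induce compact operators. Put $x_\varphi=[C_\varphi]$ and $s(\varphi)=|\varphi'(\zeta_\varphi)|$. By Sections 3 and 4 of \cite{KMM},
$$[T_w]x_\varphi=w(\zeta_\varphi)x_\varphi,\qquad x_\varphi^*=s(\varphi)^{-1}x_\sigma,$$
where $\sigma\in\mathcal L$ is the Krein adjoint of $\varphi$ and $s(\sigma)=s(\varphi)^{-1}$. Moreover $x_\varphi x_\psi=0$ unless $\varphi(\zeta_\varphi)=\zeta_\psi$, in which case $x_\varphi x_\psi=x_{\psi\circ\varphi}$ and $s(\psi\circ\varphi)=s(\varphi)s(\psi)$.

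Let $\I$ be the closed span of those $x_\varphi$, $\varphi\in\mathcal L$, which lie in $\A_\Sigma$. Since $\mathcal L$ is stable under composition with automorphisms on either side, the relations above show that $\I$ is an ideal. The algebra $\A_\Sigma/\I$ is a quotient of $\A_\Gamma$, hence of $C(\partial\D)\rtimes\Gamma$. This crossed product is nuclear, because solvable groups are amenable and discrete subgroups of $G$ act amenably on $\partial\D$ (\cite{BO}, Section 5.4). It remains to show that $\I$ is nuclear.

For $s>0$ let $\I_s$ be the closed span of the $x_\varphi\in\I$ with $s(\varphi)=s$. Then $\I_s\I_t\subset\I_{st}$ and $\I_s^*=\I_{1/s}$. These spaces thus form a Fell bundle over a discrete abelian group, and $\I$ is a quotient of its full cross-sectional algebra. That algebra is nuclear whenever the unit fiber $\I_1$ is (\cite{Ex}, Chapters 20 and 25).

Let $\mathcal C$ be the closed span of the $x_\rho$ with $\rho\in\mathcal L$ and $\rho(1)=\rho'(1)=1$. Such maps are translations of the half-plane, so $\mathcal C$ is a commutative $C^*$-algebra. Let $r_\zeta$ be the coset of the unitary $C_{\bar\zeta z}$. If $s(\varphi)=1$, $\zeta=\zeta_\varphi$ and $\xi=\varphi(\zeta)$, then $\varphi(z)=\xi\rho(\bar\zeta z)$ for one of these maps $\rho$, and $x_\varphi=r_\zeta x_\rho r_\xi^*$. Also $\mathcal Cr_\xi^*r_\zeta\mathcal C=0$ when $\xi\neq\zeta$. Hence for distinct $\zeta_1,\dots,\zeta_k$, the map
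$$(y_{ij})\mapsto\sum_{i,j} r_{\zeta_i}y_{ij}r_{\zeta_j}^*$$
is a $*$-homomorphism on $\mathbb M_k(\mathcal C)$. Any finitely many of the generators of $\I_1$ lie in the range of such a map, and therefore generate a type I algebra. As an inductive limit of type I algebras, $\I_1$ is nuclear.
\end{proof}

The converse depends on a particular state. Identify $H^2\otimes\overline{H^2}$ with the Hilbert--Schmidt operators on $H^2$, so that $(X\otimes\overline Y)\rho=X\rho Y^*$. Let $N=-i\,d/d\theta$, so that $Nz^n=nz^n$. For $0<r<1$ let $\omega_r$ be the vector state of the unit vector $(1-r^2)^{1/2}r^N$, and fix a weak$^*$ cluster point $\omega$ of $\omega_r$ as $r\to1$.

\begin{lemma}\label{state}
\begin{itemize}
\item[(i)] $\omega(X\otimes I)=0$ if $X$ is compact, or if $X=T_wC_\gamma$ with $w\in C(\partial\D)$ and $\gamma\in G$ not the identity.
\item[(ii)] If $X=T_wC_\gamma$, where $\gamma\in G$, $w$ is analytic on $\overline\D$ and $\|w\|_2=1$, then
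$$\omega(X\otimes\overline X)\geq\frac{2}{1+\|\gamma'\|_\infty}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $\omega_r(X\otimes I)=(1-r^2)\sum r^{2n}\langle Xz^n,z^n\rangle$, which tends to zero for compact $X$. For $X=T_wC_\gamma$,
$$\langle Xz^n,z^n\rangle=\int w(\zeta)\big(\bar\zeta\gamma(\zeta)\big)^n\,dm(\zeta).$$
If $\gamma$ is a non-trivial rotation, this sequence is Abel summable to zero. If $\gamma$ is not a rotation, then $\bar\zeta\gamma(\zeta)$ is a non-constant real-analytic map of the circle, so it carries $w\,dm$ to an absolutely continuous measure, and the sequence tends to zero. This proves (i).

In (ii), $Xz^n=w\gamma^n$ is a unit vector, and $\|N(w\gamma^n)\|\leq c+nL$ with $c=\|w'\|_2$ and $L=\|\gamma'\|_\infty$. Jensen's inequality gives $\langle r^NXz^n,Xz^n\rangle\geq r^{c+nL}$. Therefore
$$\omega_r(X\otimes\overline X)=(1-r^2)\sum_{n\geq0} r^n\langle r^NXz^n,Xz^n\rangle\geq\frac{r^c(1-r^2)}{1-r^{1+L}},$$
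and the right side tends to $2/(1+L)$.
\end{proof}

\begin{theorem}\label{dichotomy}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is discrete or solvable.
\item[(ii)] $\A_\Sigma$ is nuclear.
\item[(iii)] $C^*(T_z,\Sigma)$ is nuclear.
\item[(iv)] $C^*(T_z,\Sigma)$ is exact.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{tame} and standard permanence properties, each of (i)--(iii) implies the next. Suppose that (i) fails. The Lie algebra of the closure of $\Gamma$ is non-zero and is normalized by $\Gamma$. Subalgebras of $\mathfrak{sl}_2(\R)$ of dimension one or two have solvable normalizers, so $\Gamma$ is dense. A dense subgroup of $G$ contains a dense free subgroup (\cite{CG}; \cite{BG}, Theorem 1.1). In the latter choose non-commuting elements $\gamma_1,\gamma_2$ with $\|\gamma_i'\|_\infty\leq5/4$. They freely generate a free group $\mathbb F_2$.

The operators $U_i=T_{(\gamma_i')^{1/2}}C_{\gamma_i}$ are unitary; let $\mathcal E$ be the $C^*$-algebra they generate. A non-trivial reduced word in $U_1,U_2$ has the form $T_wC_\gamma$ with $\gamma$ not the identity. By Lemma~\ref{state}(i), the GNS representation $\pi$ of the state $X\mapsto\omega(X\otimes I)$ on $\mathcal E$ therefore sends $U_1,U_2$ to the generators of the regular representation of $\mathbb F_2$. By the Cauchy--Schwarz inequality, $\omega$ vanishes on $(\ker\pi)\otimes\overline{\mathcal E}$.

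Assume (iv). Then $\mathcal E$ is exact, hence locally reflexive by Kirchberg's theorem, and so the kernel of $\pi\otimes\mathrm{id}$ on $\mathcal E\otimes\overline{\mathcal E}$ equals $(\ker\pi)\otimes\overline{\mathcal E}$ (\cite{BO}, Chapter 9). It follows that $|\omega(x)|\leq\|(\pi\otimes\mathrm{id})(x)\|$ for all $x\in\mathcal E\otimes\overline{\mathcal E}$. Take
$$x=\sum_{i=1}^2\big(U_i\otimes\overline{U_i}+U_i^*\otimes\overline{U_i^*}\big).$$
Fell's absorption principle and Kesten's formula give $\|(\pi\otimes\mathrm{id})(x)\|=2\sqrt3$. But Lemma~\ref{state}(ii) gives $\omega(x)\geq32/9>2\sqrt3$, a contradiction.
\end{proof}

\noindent{\bf Remark 1.} The composition operators of a dense subgroup of $G$ generate an algebra containing $T_z$ \cite{J}. Hence $C^*(C_\alpha,C_\beta)$ is not exact whenever $\alpha$ and $\beta$ generate a dense subgroup.

\begin{theorem}\label{nolift}
Suppose that $\Gamma$ has a dense subgroup consisting of matrices with algebraic entries. Then the quotient map $q:C^*(T_z,\Sigma)\to\A_\Sigma$ has no unital completely positive right inverse.
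\end{theorem}

\begin{proof}
We use the restricted spectral gap theorem of R. Boutonnet, A. Ioana and A. Salehi Golsefidy (\cite{BIS}, Theorem B). Under our hypothesis it says the following. Given a relatively compact measurable set $O\subset G$ and a symmetric neighborhood $U$ of the identity, there are a finitely supported symmetric probability measure $\mu$ on $\Gamma\cap U$ and a finite-dimensional space $V\subset L^2(O)$ such that $\|\mu*F\|_2\leq\frac12\|F\|_2$ for $F\in L^2(O)\ominus V$. The inequality extends coordinatewise to functions with values in a Hilbert space.

Put $\epsilon=1/10$ and $O=\{g:|g(0)|<r_0\}$, with $r_0$ so small that $\|C_g^{\pm1}\|\leq1+\epsilon$ on $O$. Give $O$ Haar measure one. Regard $f\in H^2\otimes\overline{H^2}$ as an $\overline{H^2}$-valued function on $\partial\D$, and define
$$(Zf)(g)=1_O(g)\,\overline{C_g}\,f(g(1)),\qquad g\in G.$$
The map $g\mapsto g(1)$ carries Haar measure on any set invariant under left rotations to a multiple of $m$. Thus $(1+\epsilon)^{-1}\|f\|\leq\|Zf\|\leq(1+\epsilon)\|f\|$. Next,
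$$\big(Z(C_\gamma\otimes\overline{C_\gamma})f\big)(g)-(Zf)(\gamma g)=(1_{\gamma O}-1_O)(\gamma g)\,\overline{C_{\gamma g}}\,f(\gamma g(1)).$$
As $\gamma$ tends to the identity, $\gamma O\triangle O$ is confined to arbitrarily thin shells $\{r_1<|g(0)|<r_2\}$. So we can choose $U$ such that, for $\gamma\in U$, this difference has norm at most $\epsilon\|f\|$, and also $\|\gamma'\|_\infty\leq3/2$. Take the corresponding $\mu$ and $V$, and put $x=\sum\mu(\gamma)C_\gamma\otimes\overline{C_\gamma}$. Then
$$\|xf\|\leq(1+\epsilon)\big(\|\mu*Zf\|+\epsilon\|f\|\big).$$

Let $E\subset\overline{H^2}$ be finite-dimensional. For $\phi\in V$, the map $f\mapsto\int\bar\phi\,Zf\,dg$ is Hilbert--Schmidt on $H^2\otimes E$. Hence, if $f_k$ is a weakly null sequence of unit vectors in $H^2\otimes E$, the component of $Zf_k$ in $V\otimes\overline{H^2}$ tends to zero, and
$$\limsup\|xf_k\|\leq(1+\epsilon)\big(\tfrac12(1+\epsilon)+\epsilon\big)<\tfrac34 .$$
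The norm of $(q\otimes\mathrm{id})(x)$ is the supremum over $E$ of the essential norms of the compressions of $x$ to $H^2\otimes E$. It is therefore at most $3/4$.

If $\ell$ were a unital completely positive right inverse of $q$, then $(\ell q\otimes\mathrm{id})(x)$ would have norm at most $3/4$ and would differ from $x$ by an element of $\K\otimes\mathcal B(\overline{H^2})$. The state $\omega$ vanishes on this algebra by Lemma~\ref{state}(i), so $\omega(x)\leq3/4$. However, $\omega(x)\geq4/5$ by Lemma~\ref{state}(ii).
\end{proof}

By the Choi--Effros theorem, when $\Sigma$ is countable and $\Gamma$ has algebraic entries, the existence of such a lifting is thus one more condition equivalent to those of Theorem~\ref{dichotomy}.

\section{AUTOMORPHIC SYMBOLS}

Throughout this section $\Lambda$ is a lattice in $G$, and $\Gamma$ is its commensurator, the group of $\gamma$ for which $\Lambda\cap\gamma^{-1}\Lambda\gamma$ has finite index in $\Lambda$. To allow half-integral weight we work on the connected four-fold cover $\Gt$ of $G$. The preimages of $\Lambda$ and $\Gamma$ are denoted $\widetilde\Lambda$ and $\widetilde\Gamma$. Consider the one-parameter subgroups of $\Gt$ which lift
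$$k_\theta=\begin{bmatrix}\cos\frac\theta2&\sin\frac\theta2\\-\sin\frac\theta2&\cos\frac\theta2\end{bmatrix},\qquad
a_t=\begin{bmatrix}e^{t/2}&0\\0&e^{-t/2}\end{bmatrix},\qquad
u_s=\begin{bmatrix}1&0\\-s/2&1\end{bmatrix}.$$
On the disk, $k_\theta$ is rotation by $\theta$, and $a_t(z)=(z+r)/(1+rz)$ with $r=\tanh(t/2)$. The element $k_{2\pi}$ generates the center of $\Gt$. Matrix multiplication shows that
\begin{equation}\label{conj}
a_tu_sa_{-t}=u_{se^{-t}},\qquad\lim_{t\to\infty}a_{-t}k_{se^{-t}}a_t=u_s .
\end{equation}
Let $B$ be the connected subgroup of $\Gt$ lifting the stabilizer of $1\in\partial\D$, that is, the upper triangular matrices. If $b\in B$ has diagonal part $a_s$, then
\begin{equation}\label{contract}
\lim_{t\to\infty}a_{-t}ba_t=a_s,
\end{equation}
uniformly for $b$ in compact sets.

For functions on $\Gt$ put
$$(R(g)v)(x)=v(xg),\qquad(L_\gamma v)(x)=v(\gamma x).$$
Call $v$ {\it admissible} if it is bounded, $\|R(g)v-v\|_\infty\to0$ as $g$ tends to the identity, and $v$ is left invariant under a finite-index subgroup $\Lambda'$ of $\widetilde\Lambda$. We call $\Lambda'$ a {\it level} of $v$. The average of $v$ over $\Lambda'\backslash\Gt$ does not depend on the level and is written $\langle v\rangle$.

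For $\kappa=0$ or $1/4$, let $\mathcal V_\kappa$ consist of the admissible functions with $\langle v\rangle=0$ and $R(k_{2\pi})v=e^{2\pi i\kappa}v$. Let $\HH_\kappa$ be its completion in the norm $\langle|v|^2\rangle^{1/2}$. Then $R$ is a continuous unitary representation of $\Gt$ on $\HH_\kappa$. It has no invariant vectors, since it has none at any level. For $\gamma\in\widetilde\Gamma$ the operators $L_\gamma$ are unitary on $\HH_\kappa$, commute with $R$, and satisfy $L_\gamma L_\delta=L_{\delta\gamma}$.

Write $R(u_s)=e^{isY}$ with $Y$ self-adjoint. By the Howe--Moore theorem \cite{HM}, the matrix coefficients of a unitary representation of $\Gt$ without invariant vectors vanish at infinity. Hence $\ker Y=0$, and
$$\HH_\kappa=\HH_\kappa^+\oplus\HH_\kappa^-,$$
where the summands are the positive and negative spectral subspaces of $Y$. Both are invariant under $L_\gamma$ and, by (\ref{conj}), under $R(a_t)$.

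Finally, given $\gamma\in\Gt$ and $\zeta=e^{i\theta}$, the Iwasawa decomposition provides unique $\theta'$ modulo $8\pi$ and $b\in B$ with
\begin{equation}\label{iwasawa}
k_{\theta'}=\gamma k_\theta b .
\end{equation}
Here $e^{i\theta'}=\gamma(\zeta)$. Since $k_{2\pi}$ is central, both $b$ and
$$j_\gamma(\zeta)=e^{i\kappa(\theta-\theta')}$$
are continuous functions of $(\gamma,\zeta)$, and $j_{\delta\gamma}=(j_\delta\circ\gamma)j_\gamma$. The product $j_\gamma L_\gamma$ depends only on the image of $\gamma$ in $G$. When $\kappa=0$ we have $j_\gamma=1$.

\begin{theorem}\label{symbol}
There is a unital $*$-homomorphism $\Phi_\kappa:\A_\Gamma\to\mathcal B(L^2\otimes\HH_\kappa^+)$ such that
$$\Phi_\kappa([T_wC_\gamma])=M_{wj_\gamma}W_\gamma\otimes L_\gamma\qquad(w\in C(\partial\D),\ \gamma\in\Gamma).$$
\end{theorem}

The proof restricts automorphic functions to large hyperbolic circles. We first record the equidistribution of these circles, which follows from Margulis' thickening argument; see \cite{EM}.

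\begin{lemma}\label{circles}
Let $v_\theta$, $0\leq\theta\leq2\pi$, be admissible functions of a common level $\Lambda'$, depending continuously on $\theta$ in the supremum norm. Then
$$\lim_{t\to\infty}\int_0^{2\pi}v_\theta(k_\theta a_t)\,d\theta=\int_0^{2\pi}\langle v_\theta\rangle\,d\theta .$$
\end{lemma}

\begin{proof}
After approximation by step functions, it suffices to treat one function $v$ on an interval $I$. Let $O$ be a compact neighborhood of the identity in $B$, and let $db$ be the right Haar measure giving it mass one. Then $d\theta\,db$ is a Haar measure on $\Gt$ in the coordinates $k_\theta b$. Thus
$$\int_I\int_Ov(k_\theta ba_t)\,db\,d\theta$$
is the inner product in $L^2(\Lambda'\backslash\Gt)$ of $R(a_t)v$ with the periodization of a bounded function of compact support. By the Howe--Moore theorem it tends to $|I|\langle v\rangle$. The sets $a_{-t}Oa_t$, $t\geq0$, shrink uniformly to the identity with $O$. So for small $O$, the integrand $v(k_\theta a_t\cdot a_{-t}ba_t)$ is uniformly close to $v(k_\theta a_t)$.
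\end{proof}

Let $\mathcal F$ be the space of maps $F:\partial\D\to\mathcal V_\kappa$ which are continuous in the supremum norm and whose values have a common level. It is dense in $L^2\otimes\HH_\kappa$. For $F\in\mathcal F$ define a continuous function on the circle by
$$(J_tF)(e^{i\theta})=e^{-i\kappa\theta}\,F(e^{i\theta})(k_\theta a_t).$$
Given $D$ as in (\ref{sums}), with every $\gamma$ in $\Gamma$, define a bounded operator on $L^2\otimes\HH_\kappa$ by
$$(\widehat DF)(\zeta)=\sum_\gamma w_\gamma(\zeta)j_\gamma(\zeta)\,R(a_{s(\gamma,\zeta)})L_\gamma F(\gamma(\zeta)),$$
where $a_{s(\gamma,\zeta)}$ is the diagonal part of the element $b$ in (\ref{iwasawa}). This operator preserves $\mathcal F$ and $L^2\otimes\HH_\kappa^+$.

\begin{lemma}\label{intertwine}
Let $F\in\mathcal F$ and $\vartheta\in C_c^\infty(\R)$. Then $\vartheta(Y)F\in\mathcal F$, and as $t\to\infty$:
\begin{itemize}
\item[(i)] $\|J_tF\|_2\to\|F\|$, and $J_tF\to0$ weakly in $L^2$.
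\item[(ii)] $\widetilde DJ_tF-J_t\widehat DF\to0$ uniformly.
\item[(iii)] $\vartheta(e^{-t}N)J_tF-J_t\vartheta(Y)F\to0$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{circles} to $|F(e^{i\theta})|^2$ and to $e^{i(n-\kappa)\theta}F(e^{i\theta})$, $n\in\mathbb Z$. The latter functions have mean zero.

For (ii), Equation~(\ref{iwasawa}) gives
\begin{eqnarray*}
(J_tF)(\gamma(\zeta))&=&e^{-i\kappa\theta'}F(\gamma(\zeta))(\gamma k_\theta ba_t)\\
&=&e^{-i\kappa\theta}j_\gamma(\zeta)\,\big[R(a_{-t}ba_t)L_\gamma F(\gamma(\zeta))\big](k_\theta a_t).
\end{eqnarray*}
The functions $L_\gamma F(\gamma(\zeta))$, $\zeta\in\partial\D$, are admissible and form a compact set in the supremum norm. By (\ref{contract}) we may therefore replace $a_{-t}ba_t$ by $a_{s(\gamma,\zeta)}$, with an error tending uniformly to zero.

For (iii), write $\vartheta(y)=\int\phi(s)e^{isy}\,ds$ with $\phi\in L^1(\R)$. Then $\vartheta(Y)=\int\phi(s)R(u_s)\,ds$ preserves $\mathcal F$, and
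$$\big(\vartheta(e^{-t}N)f\big)(e^{i\theta})=\int\phi(s)f(e^{i(\theta+se^{-t})})\,ds .$$
With $\delta=se^{-t}$ we have
$$(J_tF)(e^{i(\theta+\delta)})=e^{-i\kappa(\theta+\delta)}\big[R(a_{-t}k_\delta a_t)F(e^{i(\theta+\delta)})\big](k_\theta a_t).$$
By (\ref{conj}), for fixed $s$ this differs from $(J_tR(u_s)F)(e^{i\theta})$ by a quantity tending to zero uniformly in $\theta$. Now integrate against $\phi$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symbol}]
The functions $\vartheta(Y)F_0$, with $F_0\in\mathcal F$ and $\vartheta\in C_c^\infty(0,\infty)$, span a dense subspace of $L^2\otimes\HH_\kappa^+$. Let $F$ belong to this span and put $f_t=PJ_tF$. For such $\vartheta$ the range of $\vartheta(e^{-t}N)$ lies in $H^2$, so $\|f_t-J_tF\|_2\to0$ by Lemma~\ref{intertwine}(iii). By part (i), $f_t\to0$ weakly and $\|f_t\|\to\|F\|$. Since $[\widetilde D,P]$ is compact, $\|\widetilde Df_t-Df_t\|\to0$. Parts (i) and (ii) now give
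\begin{equation}\label{hatbound}
\|\widehat DF\|=\lim_{t\to\infty}\|J_t\widehat DF\|_2=\lim_{t\to\infty}\|Df_t\|\leq\|D\|_e\|F\| .
\end{equation}

We next remove the factors $R(a_s)$ from $\widehat D$. By (\ref{conj}), the unitary groups $R(a_t)$ and $Y^{i\tau}$ satisfy the Weyl commutation relations on $\HH_\kappa^+$. By the Stone--von Neumann theorem, $\HH_\kappa^+=L^2(\R)\otimes\HH'$, where these groups act irreducibly on the first factor and $R(a_t)$ acts by translation. Each $L_\gamma$ commutes with both groups, so $L_\gamma=I\otimes L_\gamma'$. Apply (\ref{hatbound}) to $F(\zeta)=\xi\otimes F'(\zeta)$, where $F'\in L^2\otimes\HH'$ and $\xi$ is the normalized indicator function of an interval. The numbers $s(\gamma,\zeta)$ which occur are bounded. Letting the length of the interval tend to infinity, we obtain
$$\Big\|\sum_\gamma M_{w_\gamma j_\gamma}W_\gamma\otimes L_\gamma\big|_{\HH_\kappa^+}\Big\|
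=\Big\|\sum_\gamma M_{w_\gamma j_\gamma}W_\gamma\otimes L'_\gamma\Big\|\leq\|D\|_e .$$

Thus $\Phi_\kappa$ is well defined and contractive on the cosets of the sums (\ref{sums}), and it extends to $\A_\Gamma$. It is multiplicative, since $[T_wC_\gamma][T_{w'}C_\delta]=[T_{w(w'\circ\gamma)}C_{\delta\gamma}]$, $j_{\delta\gamma}=(j_\delta\circ\gamma)j_\gamma$ and $L_\gamma L_\delta=L_{\delta\gamma}$. Being unital and contractive, it preserves adjoints.
\end{proof}

\section{ESSENTIAL NORMS FOR THE RATIONAL M\"OBIUS MAPS}

From now on $\Lambda=PSL_2(\mathbb Z)$ and $\Gamma=PGL_2^+(\mathbb Q)$. The letters $c$ and $C$ denote positive constants independent of $n$.

\subsection{HECKE OPERATORS}
We recall some standard facts, for which \cite{Bu} may be consulted. Each element of $\Gamma$ is given by an integer matrix with coprime entries, unique up to sign. Those of determinant $n$ form a single double coset $\M_n=\M_n^{-1}$ of $\Lambda$, consisting of $d_n=n\prod_{p|n}(1+1/p)$ cosets $\Lambda\gamma$. The Hecke operator
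$$Q_n=\sum_{\gamma\in\Lambda\backslash\M_n}L_\gamma$$
is self-adjoint on $L^2(\Lambda\backslash G)$ and multiplies constants by $d_n$. For primes $p$,
\begin{equation}\label{heckerel}
Q_p^2=Q_{p^2}+(p+1)I .
\end{equation}
Let $L^2_0$ be the orthogonal complement of the constants, and let $h_n$ be the norm of $Q_n$ on $L^2_0$.

The space $L_0^2$ decomposes into representations of $G$ attached to Eisenstein series, holomorphic cusp forms and their conjugates, and Maass cusp forms. On the piece attached to a Hecke eigenform $\phi$, the operator $\sum_{l^2|n}Q_{n/l^2}$ is the scalar $\sqrt n\,\lambda_\phi(n)$, where $\lambda_\phi$ is multiplicative and
$$\lambda_\phi(p^{k+1})=\lambda_\phi(p)\lambda_\phi(p^k)-\lambda_\phi(p^{k-1}).$$
The values $\lambda_\phi(p)$ for Eisenstein series fill $[-2,2]$, and those for holomorphic forms lie in this interval by Deligne's theorem \cite{De}. Hence the spectrum of $Q_p$ on $L^2_0$ is the closure of
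\begin{equation}\label{heckespec}
[-2\sqrt p,2\sqrt p\,]\cup\{\sqrt p\,\lambda_\phi(p):\phi\mbox{ a Hecke--Maass cusp form for }\Lambda\}.
\end{equation}
The {\it Ramanujan--Petersson conjecture at $p$} asserts that $|\lambda_\phi(p)|\leq2$ for all these Maass forms. By the recursion, this inequality gives $|\lambda_\phi(p^k)|\leq k+1$, while its failure makes $|\lambda_\phi(p^k)|$ grow exponentially in $k$. It follows that the conjecture holds at all primes if and only if $h_n=O(n^{1/2+\epsilon})$ for every $\epsilon>0$. The bound $|\lambda_\phi(p)|\leq p^{7/64}+p^{-7/64}$ of H. Kim and P. Sarnak \cite{KS} gives
\begin{equation}\label{ks}
h_n=O(n^{39/64+\epsilon}).
\end{equation}

Now regard $L_0^2$ as an $R$-invariant subspace of $\HH_0$. It is the direct sum of the spaces $L^\pm=L^2_0\cap\HH_0^\pm$. Complex conjugation interchanges them and commutes with each $Q_n$. Thus a real linear combination of the $Q_n$ has the same spectrum on $L^+$ as on $L^2_0$. For $v\in L^+$ the function $\gamma\mapsto\langle L_\gamma v,v\rangle$ is constant on double cosets of $\Lambda$, so it equals $\langle Q_nv,v\rangle/d_n$ on $\M_n$. Theorem~\ref{symbol} therefore yields the following.

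\begin{prop}\label{lower}
Let $D$ be given by (\ref{sums}), with every $\gamma$ in $\M_n$. For $f,f'\in L^2$ and $v\in L^+$,
$$\langle\Phi_0([D])(f\otimes v),f'\otimes v\rangle=d_n^{-1}\langle\widetilde Df,f'\rangle\langle Q_nv,v\rangle .$$
In particular, $\|D\|_e\geq(h_n/d_n)\|\widetilde D\|$.
\end{prop}

\subsection{THE OPERATORS $D_n$}
Let $dA$ be hyperbolic area on $\D$, and for $E\subset\D$ put
$$\nu_E(\zeta)=\int_E\frac{1-|z|^2}{|\zeta-z|^2}\,dA(z),\qquad\zeta\in\partial\D .$$
Let $\Delta\subset\D$ correspond under $\iota$ to the standard fundamental domain $\{|\tau|>1,\ |\mathrm{Re}\,\tau|<1/2\}$ of $\Lambda$. With $\nu=\nu_\Delta$, define
\begin{equation}\label{Dn}
w_\gamma=\frac{\nu_{\Delta\cap\gamma^{-1}\Delta}}{\sqrt{\nu\cdot(\nu\circ\gamma)}},\qquad
D_n=\sum_{\gamma\in\M_n}T_{w_\gamma}C_\gamma .
\end{equation}
Note that $D_1=I$.

\begin{lemma}
Each $w_\gamma$ extends continuously to $\partial\D$, and $w_\gamma=0$ for all but finitely many $\gamma\in\M_n$.
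\end{lemma}

\begin{proof}
Use the coordinates $x=\iota(\zeta)$ and $\tau=u+iy=\iota(z)$. If $E$ is relatively compact, then $\nu_E$ is continuous on $\partial\D$. If $E$ is a half-strip $I\times(y_0,\infty)$, with $I$ bounded and $y_0>0$, then
$$\nu_E=(1+x^2)\int_I\frac{\log(1+(x-u)^2/y_0^2)}{2(x-u)^2}\,du .$$
This is continuous on $\R$ and equals $|I|\log|x|+O(1)$ as $|x|\to\infty$. So $\nu$ is positive and continuous on $\R$, and $\nu=\log|x|+O(1)$ at infinity. In particular $\nu^{-1/2}$ is continuous on $\partial\D$.

Let $\gamma\in\M_n$, and suppose that $\tau$ and $\gamma\tau$ both lie in the fundamental domain. If $\gamma$ does not fix $\infty$, then $\mathrm{Im}\,\tau\cdot\mathrm{Im}\,\gamma\tau\leq n$, so both points lie in a compact set depending only on $n$. Only finitely many $\gamma\in\M_n$ permit this. For these, $\Delta\cap\gamma^{-1}\Delta$ is relatively compact, and $w_\gamma$ is continuous.

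If $\gamma$ fixes $\infty$, then $\gamma\tau=(a\tau+b)/d$ with $a,d>0$, $ad=n$ and $|b|<(a+d)/2$. Again there are finitely many possibilities. The set $\Delta\cap\gamma^{-1}\Delta$ is now the disjoint union of a relatively compact set and a half-strip $I\times(y_0,\infty)$, possibly empty. The asymptotic formulas show that $w_\gamma\to|I|$ as $|x|\to\infty$.
\end{proof}

\begin{theorem}\label{exact}
Let $D=\sum c_nD_n$ and $Q=\sum c_nQ_n$ be finite sums with real coefficients. Then $D$ is self-adjoint, and $\sigma_e(D)$ has the same minimum and the same maximum as the spectrum of $Q$ on $L^2_0$. In particular,
$$\|D_n\|_e=h_n .$$
\end{theorem}

\begin{proof}
The map $g\mapsto(z,\zeta)=(g(0),g(1))$ identifies $G$ with $\D\times\partial\D$. In these coordinates left translation is the diagonal action, and
$$dg=\frac{1-|z|^2}{|\zeta-z|^2}\,dA(z)\,dm(\zeta)$$
is a Haar measure, by the conformal invariance of harmonic measure. Up to a null set, $\Delta\times\partial\D$ is a fundamental domain for $\Lambda$ in $G$. For $f\in L^2$, let $Vf$ be the $\Lambda$-invariant function which equals $f(\zeta)\nu(\zeta)^{-1/2}$ on this domain. By the definition of $\nu$, the map $V:L^2\to L^2(\Lambda\backslash G)$ is an isometry.

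For almost every $z\in\Delta$, each coset in $\Lambda\backslash\M_n$ contains exactly one $\gamma$ with $\gamma(z)\in\Delta$. Using these representatives to compute $Q_n$, and integrating first in $z$, we find
$$\langle Q_nVf,Vf'\rangle=\sum_{\gamma\in\M_n}\int_{\partial\D}\frac{f\circ\gamma}{\sqrt{\nu\circ\gamma}}\ \frac{\overline{f'}}{\sqrt\nu}\ \nu_{\Delta\cap\gamma^{-1}\Delta}\,dm=\langle\widetilde D_nf,f'\rangle .$$
Hence $\widetilde D=V^*QV$, and its compression $D$ is self-adjoint.

Let $[\alpha,\beta]$ be the convex hull of the spectrum of $Q$ on $L_0^2$. The function $\sqrt\nu$ belongs to $L^2$, and $V\sqrt\nu=1$. If $f\in H^2$ is orthogonal to $\sqrt\nu$, then $Vf\in L^2_0$, so
$$\alpha\|f\|^2\leq\langle Df,f\rangle\leq\beta\|f\|^2.$$
These $f$ form a subspace of codimension one. Therefore $\sigma_e(D)\subset[\alpha,\beta]$.

On the other hand, $\widetilde D_n\sqrt\nu=V^*Q_n1=d_n\sqrt\nu$. With $f_0=\sqrt\nu/\|\sqrt\nu\|_2$, Proposition~\ref{lower} gives
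$$\langle\Phi_0([D])(f_0\otimes v),f_0\otimes v\rangle=\langle Qv,v\rangle$$
for every unit vector $v\in L^+$. The left side is the value of a state at $[D]$, so it lies in the convex hull of $\sigma_e(D)$. The right side comes arbitrarily close to both $\alpha$ and $\beta$.
\end{proof}

\begin{cor}\label{ramanujan}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] The Ramanujan--Petersson conjecture holds at $p$ if and only if $\|D_p\|_e=2\sqrt p$.
\item[(ii)] For real $\lambda$, the operator $D_{p^2}-2\lambda D_p+(\lambda^2+p+1)I$ is Fredholm if and only if $\lambda$ is not in the closure of the set (\ref{heckespec}).
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{exact} and (\ref{heckespec}). For (ii), apply the theorem to $Q=(Q_p-\lambda)^2$, using (\ref{heckerel}). The minimum of the essential spectrum is the square of the distance from $\lambda$ to the set (\ref{heckespec}).
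\end{proof}

\noindent{\bf Example 1.} The Kim--Sarnak bound gives
$$2.828<2\sqrt2\leq\|D_2\|_e\leq\sqrt2\,(2^{7/64}+2^{-7/64})<2.837 .$$
A single Maass form with $|\lambda_\phi(2)|>2$ would force $\|D_2\|_e>2\sqrt2$.

\subsection{SUMS OF COMPOSITION OPERATORS}
We turn to sums with constant coefficients. Two lemmas supply the upper bounds. The first is an operator form of the equidistribution of Hecke points; compare \cite{COU}. Normalize Haar measure so that $\Lambda\backslash G$ has mass one.

\begin{lemma}\label{equi}
Let $X_g=C_g$ or $X_g=C_g\otimes\overline{C_g}$, and let $\psi\in C_c^\infty(G)$. Then
$$\Big\|\sum_{\gamma\in\M_n}\psi(\gamma)X_\gamma-d_n\int_G\psi(g)X_g\,dg\Big\|\leq Ch_n .$$
\end{lemma}

\begin{proof}
By the Dixmier--Malliavin theorem \cite{DM}, $\psi$ is a finite sum of convolutions of functions in $C_c^\infty(G)$. So we may assume that $\psi(\gamma)=\int\alpha(\gamma g)\beta(g)\,dg$ with $\alpha,\beta\in C_c^\infty(G)$. For vectors $f,f'$ define vector-valued functions on $\Lambda\backslash G$ by
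$$F(g)=\sum_{\delta\in\Lambda}\alpha(\delta g)X_{\delta g}f,\qquad
F'(g)=\sum_{\delta\in\Lambda}\overline{\beta(\delta g)}\,(X_{\delta g}^{-1})^*f' .$$
The number of non-zero terms is bounded independently of $g$, and $X_g^{\pm1}$ is locally bounded. Hence $\|F\|_2\|F'\|_2\leq C\|f\|\|f'\|$. Unfolding the integral and using $X_g^{-1}X_{\gamma g}=X_\gamma$, we obtain
$$\langle Q_nF,F'\rangle=\sum_{\gamma\in\M_n}\int_G\alpha(\gamma g)\beta(g)\langle X_g^{-1}X_{\gamma g}f,f'\rangle\,dg
=\sum_{\gamma\in\M_n}\psi(\gamma)\langle X_\gamma f,f'\rangle .$$
In the same way, the inner product of the mean values of $F$ and $F'$ is
$$\int_G\int_G\alpha(g')\beta(g)\langle X_{g'g^{-1}}f,f'\rangle\,dg'\,dg=\int_G\psi(g)\langle X_gf,f'\rangle\,dg .$$
The operator $Q_n$ multiplies constants by $d_n$, and it has norm $h_n$ on vector-valued functions of mean zero. The lemma follows.
\end{proof}

Applying the lemma with $X_g=C_g$ to the constant function $1$, and using (\ref{ks}), we get
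\begin{equation}\label{count}
\sum_{\gamma\in\M_n}\psi(\gamma)=d_n\Big(\int_G\psi\,dg+o(1)\Big).
\end{equation}

\begin{lemma}\label{compact}
Let $\psi\in C_c(G)$. If $f_k\to0$ weakly in $H^2$ and $\|f_k'\|\leq1$, then
$$\int_G|\psi(g)|\,|\langle C_gf_k,f_k'\rangle|^2\,dg\to0 .$$
Consequently $\int\psi(g)C_g\,dg$ is compact.
\end{lemma}

\begin{proof}
Put $e_n(t)=\sup_l|\langle a_t^n,z^l\rangle|$, where $a_t^n$ is the pointwise power of the function $a_t$. Then $e_n(t)\leq1$. For $t>0$, the derivative of $\arg a_t(e^{i\theta})$ is a non-constant Poisson kernel, so the second derivative vanishes at only two points. Off small arcs about these points, van der Corput's second derivative test bounds the integral defining $\langle a_t^n,z^l\rangle$ by $O(n^{-1/2})$, uniformly in $l$. Thus $e_n(t)\to0$ as $n\to\infty$.

In the coordinates $g=k_\theta a_tk_{\theta'}$, Haar measure is a multiple of $\sinh t\,d\theta\,dt\,d\theta'$, and
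$$\langle C_gz^n,z^l\rangle=e^{in\theta}e^{il\theta'}\langle a_t^n,z^l\rangle .$$
If $t\leq t_0$ on the support of $\psi$, Parseval's identity in $\theta$ and $\theta'$ bounds our integral by
$$C\sum_n|\langle f_k,z^n\rangle|^2\int_0^{t_0}e_n(t)^2\sinh t\,dt .$$
The last integrals tend to zero as $n\to\infty$, and $f_k$ is weakly null, so this bound tends to zero with $k$. By the Cauchy--Schwarz inequality, $\int\psi(g)C_g\,dg$ then carries weakly null sequences to norm null ones.
\end{proof}

\begin{theorem}\label{smooth}
Let $\psi\in C_c^\infty(G)$ be non-negative and not identically zero, and put $S_n=\sum_{\gamma\in\M_n}\psi(\gamma)C_\gamma$. For all large $n$,
$$c\,h_n\leq\|S_n\|_e\leq C\,h_n .$$
Hence the Ramanujan--Petersson conjecture holds at all primes if and only if $\|S_n\|_e=O(n^{1/2+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Lemmas~\ref{equi} and \ref{compact} give the upper bound. Testing on constants and using (\ref{count}), we see that $\|\widetilde S_n\|\geq c\,d_n$ for large $n$. Proposition~\ref{lower} then gives the lower bound.
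\end{proof}

\subsection{ARBITRARY COEFFICIENTS AND THE ETA FUNCTION}
Fix a compact neighborhood $\Omega$ of the identity in $G$. Let $E_n$ be the least constant such that
$$\Big\|\sum_{\gamma\in\M_n\cap\Omega}c_\gamma C_\gamma\Big\|_e\leq E_n\Big(\sum|c_\gamma|^2\Big)^{1/2}$$
for all complex coefficients $c_\gamma$. By (\ref{count}), the corresponding constant for the operator norm is of order $d_n^{1/2}$. Theorem~\ref{smooth} might suggest that $E_n=O(n^\epsilon)$ under the Ramanujan--Petersson conjecture. The symbol $\Phi_{1/4}$ shows that this is false. The reason is the classical fact that theta series of weight $1/2$ have exceptionally large Hecke eigenvalues (see \cite{Sh}), which we need in the following form.

\begin{lemma}\label{eta}
There is a non-zero $v\in\HH_{1/4}^+$ such that $|\langle L_\gamma v,v\rangle|=n^{-1/4}\|v\|^2$ whenever $n$ is a square prime to $6$ and $\gamma\in\widetilde\Gamma$ lies over $\M_n$.
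\end{lemma}

\begin{proof}
Dedekind's function is
$$\eta(\tau)=\sum_{k\geq1}\chi(k)e^{\pi ik^2\tau/12},$$
where $\chi$ is the primitive real character modulo $12$. It has no zeros, and $\eta^{24}$ is a cusp form of weight $12$ for $\Lambda$. For $g\in\Gt$ write $\tau=\iota(g(0))$ and $y=\mathrm{Im}\,\tau$. The function $(\iota\circ g)'(0)$ has modulus $2y$ and has a continuous fourth root on $\Gt$. Put
$$v(g)=\eta(\tau)\,\big((\iota\circ g)'(0)\big)^{1/4}.$$
Then $v^{24}$ is $\widetilde\Lambda$-invariant, so each $L_\delta$, $\delta\in\widetilde\Lambda$, multiplies $v$ by a $24$th root of unity. Also $|v|$ vanishes at the cusp. Hence $v$ is admissible. Since $R(k_{2\pi})v=iv$, its mean is zero and $v\in\mathcal V_{1/4}$.

Let $F\in\mathcal F$ be the constant map with value $v$. With $r=\tanh(t/2)$,
$$(J_tF)(\zeta)=(1-r^2)^{1/4}\,\eta(\iota(r\zeta))\,\iota'(r\zeta)^{1/4},$$
which belongs to $H^2$. Parts (i) and (iii) of Lemma~\ref{intertwine} show that $\vartheta(Y)v=0$ for all $\vartheta\in C_c^\infty(-\infty,0)$. Thus $v\in\HH^+_{1/4}$.

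Write $n=l^2$. Since $|\langle L_\gamma v,v\rangle|$ is constant on double cosets of $\widetilde\Lambda$, we may take $\gamma\tau=l^2\tau$. Up to a constant factor of modulus $\sqrt2$, the function $(L_\gamma v)\bar v$ is then
$$\Psi_l(\tau)=l^{1/2}\eta(l^2\tau)\overline{\eta(\tau)}\,y^{1/2}.$$
This function is invariant under a finite-index subgroup of $\Lambda$ and vanishes at the cusps. It has period one, because squares prime to $6$ are congruent to $1$ modulo $24$. Long closed horocycles are equidistributed (\cite{Sa}, \cite{EM}), so the mean of $\Psi_l$ is
\begin{eqnarray*}
\lim_{y\to0}\int_0^1\Psi_l(x+iy)\,dx
&=&\lim_{y\to0}\ \chi(l)\,l^{1/2}y^{1/2}\sum_{k\geq1,\ (k,6)=1}e^{-\pi l^2k^2y/6}\\
&=&\chi(l)\,(6l)^{-1/2}.
\end{eqnarray*}
Comparison with the case $l=1$ completes the proof.
\end{proof}

\begin{theorem}\label{quarter}
For all $n$ we have $E_n\leq C\,h_n^{1/2}$, and for all large squares $n$ prime to $6$ we have $E_n\geq c\,n^{1/4}$. Consequently
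$$\frac14\leq\limsup_{n\to\infty}\frac{\log E_n}{\log n}\leq\frac{39}{128},$$
and the Ramanujan--Petersson conjecture implies that this upper limit is $1/4$.
\end{theorem}

\begin{proof}
Choose $\psi\in C_c^\infty(G)$ with $\psi\geq1_\Omega$. Let $f_k$ and $f_k'$ be unit vectors in $H^2$, with $f_k\to0$ weakly. Apply Lemma~\ref{equi}, with $X_g=C_g\otimes\overline{C_g}$, to the vectors $f_k\otimes\overline{f_k}$ and $f_k'\otimes\overline{f_k'}$. This gives
$$\sum_{\gamma\in\M_n\cap\Omega}|\langle C_\gamma f_k,f_k'\rangle|^2\leq d_n\int_G\psi(g)|\langle C_gf_k,f_k'\rangle|^2\,dg+Ch_n .$$
The integral tends to zero with $k$, by Lemma~\ref{compact}. The Cauchy--Schwarz inequality now yields
$$\limsup_{k\to\infty}\Big|\Big\langle\sum c_\gamma C_\gamma f_k,f_k'\Big\rangle\Big|\leq(Ch_n)^{1/2}\Big(\sum|c_\gamma|^2\Big)^{1/2}.$$
The supremum of the left side over all such sequences is the essential norm. This proves the upper bound.

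For the lower bound take $\kappa=1/4$. Since $j_\gamma=1$ at the identity, there is a neighborhood $\Omega'\subset\Omega$ of the identity on which $|\int j_\gamma\,dm|\geq1/2$. By (\ref{count}), the number $N_n$ of points in $\M_n\cap\Omega'$ is at least $cn$ for large $n$. Let $v$ be as in Lemma~\ref{eta}, normalized to be a unit vector, and let $n$ be a square prime to $6$. For $\gamma\in\M_n\cap\Omega'$,
$$\big|\langle\Phi_{1/4}([C_\gamma])(1\otimes v),1\otimes v\rangle\big|=\Big|\int j_\gamma\,dm\Big|\,|\langle L_\gamma v,v\rangle|\geq\tfrac12n^{-1/4}.$$
Choose unimodular coefficients $c_\gamma$ which make these inner products positive, and put $c_\gamma=0$ off $\Omega'$. By Theorem~\ref{symbol},
$$E_nN_n^{1/2}\geq\Big\|\sum c_\gamma C_\gamma\Big\|_e\geq\tfrac12N_nn^{-1/4},$$
so $E_n\geq cn^{1/4}$. The remaining assertions follow from the estimates for $h_n$ in Section 4.1.
\end{proof}

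\noindent{\bf Remark 2.} These results give no new bound towards the Ramanujan--Petersson conjecture. Nor do we know whether the automorphic symbols together form a faithful representation of $\A_\Gamma$. Corollary~\ref{ramanujan} does show that any formula for essential norms in the algebra of all linear-fractional composition operators must determine the numbers $\max(2,\sup_\phi|\lambda_\phi(p)|)$.

\end{document}
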